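\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Min}{M_r^{\mathrm{in}}}

\title{The range of ergodicity of asymmetric lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An asymmetric lemon table is the intersection of two disks with radii $r<R$ whose centers are at distance $b$. We prove that its billiard is Bernoulli whenever the arc of the smaller circle is at least a semicircle and $b\ge15r$. If that arc is at least five sixths of the circle, then $b>r$ suffices, and this threshold is sharp. There are no exceptional parameters. Bunimovich, Zhang and Zhang conjectured that $b>r$ implies hyperbolicity for every major arc. We disprove this by exhibiting elliptic islands, some of them with $b>2r$.
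\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We prove the Bernoulli property of asymmetric lemon billiards in an explicit range of parameters, part of whose boundary is sharp. We also show that the range conjectured for these billiards is too large.

The table is the intersection of two disks with radii $r<R$ and centers $O_r,O_R$ at distance $b$. Its boundary arcs $\Gamma_r,\Gamma_R$ meet at two corners $A,B$, and $\Gamma_r$ has central angle $2\pi-2\phi_*$. We always take $0<\phi_*\le\pi/2$. Since $R^2=b^2+r^2+2br\cos\phi_*$,
\[
O_R\text{ lies outside the table}\iff b>r\iff R>2r\cos(\phi_*/2).
\]

The classical constructions of hyperbolic billiards with focusing arcs \cite{Bu74,Wo86} keep these arcs far apart, which is impossible in a lemon. Lemons with equal radii appear in \cite{HT93}. The asymmetric ones were introduced by Chen, Mohr, Zhang and Zhang \cite{CMZZ13}, who found numerical evidence of ergodicity. Bunimovich, Zhang and Zhang \cite{BZZ16} proved hyperbolicity for $\phi_*<\pi/6$ and large $R$. They conjectured that \emph{the billiard is hyperbolic whenever $\Gamma_r$ is a major arc and $O_R$ lies outside the table} \cite[Conjecture 1]{BZZ16}. Jin and Zhang \cite{JZ21} obtained hyperbolicity for all $\phi_*<\pi/2$ when $R$ exceeds a bound that is at least $1773.7r$ and blows up as $\phi_*\to0$ or $\pi/2$.

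Ergodicity was first proved by Fan and Hasselblatt \cite{FH25}, whose later articles \cite{FH26a,FH26b} give uniform hyperbolicity of a return map and the Bernoulli property. They require that $\phi_*<\tan^{-1}(1/3)$ avoid an exceptional set, and that $R$ exceed a threshold which has no closed form and is at least $30000r/\sin^2\phi_*>300000r$.

Let $\Min$ be the set of collisions with $\Gamma_r$ that directly follow a collision with $\Gamma_R$, and let $T$ be the return map to this global section.

\begin{ltheorem}\label{A}
Suppose that one of the following holds:
\[
\textup{(a)}\ \ \phi_*\le\pi/6,\ b>r;\qquad
\textup{(b)}\ \ \phi_*\le\pi/4,\ b\ge2r;\qquad
\textup{(c)}\ \ \phi_*\le\pi/2,\ b\ge15r.
\]
Then:
\begin{enumerate}
\item $T$ has a strictly invariant cone family $\Cc$.
\item There are $c>0$ and $\Lambda>1$ such that $\|DT^jv\|\ge c\Lambda^j\|v\|$ for all nonsingular $x\in\Min$, $v\in\Cc(x)$ and $j\ge0$.
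\item The billiard map is Bernoulli, and in particular ergodic.
\end{enumerate}
\end{ltheorem}

Thus $R\ge16r$ suffices for every major arc, and $R\ge2r$ suffices for every angle considered in \cite{FH25,FH26b}. The threshold in (a) cannot be lowered. For $b<r$ the orbit through both centers is elliptic \cite[Lemma 1]{BZZ16}, and it is surrounded by an island for almost every such $b$ (Remark \ref{two}; see also \cite{KP05,JZ22}).

It is natural to ask whether $b>r$ suffices for all major arcs, as the conjecture predicts. It does not.

\begin{ltheorem}\label{B}
There are three nonempty open sets of tables with $b>r$ and $\phi_*<\pi/2$, on which, respectively,
\[
\phi_*<38^\circ;\qquad\phi_*<\pi/4\text{ and }b>1.27r;\qquad b>2r,
\]
such that each of these tables has an elliptic periodic orbit, and almost every one of them is neither hyperbolic nor ergodic.
\end{ltheorem}

So in Theorem \ref{A} one cannot replace $\pi/6$ by $38^\circ$ in (a), nor $2$ by $1.27$ in (b), nor $15$ by $2$ in (c).

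Several ingredients come from earlier work. Collapsing a run of collisions with a circle into one step is standard \cite[Chapter 8]{CM06}. The idea of dividing the run on $\Gamma_r$ between the neighboring visits to $\Gamma_R$ is behind the sections used in \cite{BZZ16,JZ21}. We measure expansion by a monotone quadratic form, following \cite{Wo85,LW95}. As in \cite{FH25,FH26b}, the last step is the local ergodic theorem of Del Magno and Markarian \cite{DM13}.

What is new is that a run is divided at a real-valued position adapted to the orbit. The quadratic form then grows by a definite factor at \emph{every} return. No contraction has to be recovered later by comparison with the table $R=\infty$, and that comparison is the source of the exceptional angles in \cite{FH25}.

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{weights} attaches a weight to each passage from one arc to the other, and the weights define $\Cc$. Corollary \ref{cones} gives (1), and Lemma \ref{norms} gives (2). With the control of singularities in Section \ref{sec:sing}, they yield (3) in Proposition \ref{global}.
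\end{proof}

\subsection*{Structure of this paper}
Section \ref{sec:prelim} sets up coordinates. Section \ref{sec:exp} states the properties of the weights and deduces expansion. The weights are constructed in Section \ref{sec:several} for visits to $\Gamma_R$ with several collisions, and in Sections \ref{sec:ab} and \ref{sec:c} for visits with one. Sections \ref{sec:sing} and \ref{sec:erg} treat singularity curves and ergodicity. Theorem \ref{B} is proved in Section \ref{sec:ell}.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:ell} we assume (a), (b) or (c). Constants $c,C>0$, and those implied by $\lesssim$, depend only on the table.

\begin{notation}[Table and phase space]
Take $r=1$, $O_r=(0,0)$, $O_R=(0,b)$, $A=(-a,-h)$ and $B=(a,-h)$, where $a=\sin\phi_*$ and $h=\cos\phi_*$. Position angles $\phi,\Phi$ on the two circles are measured counterclockwise from the downward direction. Then $\Gamma_r=\{\phi_*\le\phi\le2\pi-\phi_*\}$ and $\Gamma_R=\{|\Phi|\le\Phi_*\}$, with $R\sin\Phi_*=a$ and $R\cos\Phi_*=H:=b+h$.

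The collision angle with the counterclockwise tangent is $\theta\in[0,\pi]$ on $\Gamma_r$ and $\eta\in[0,\pi]$ on $\Gamma_R$. The phase space $M=M_r\sqcup M_R$ consists of two rectangles with coordinates $(\phi,\theta)$ and $(\Phi,\eta)$ and the Euclidean norm. The billiard map is $\Fc$. Put
\[
\delta_*=\phi_*-\Phi_*,\qquad\vartheta=\Phi_*/2,\qquad\zeta=b\sin\vartheta,\qquad\varrho=R/b,\qquad\lambda=\varrho/\cos\Phi_*.
\]
\end{notation}

The triangle $O_rO_RB$ gives
\begin{equation}\label{triangle}
\sin\delta_*=b\sin\Phi_*,\qquad R=b\cos\Phi_*+\cos\delta_*,\qquad
\varrho=\frac{\sin\phi_*}{\sin\delta_*},\qquad\varrho^2=1+\frac{2h}b+\frac1{b^2}.
\end{equation}
Since $b>1$, we have $\delta_*>\Phi_*$ and
\begin{equation}\label{rho}
1<\varrho<2\cos(\phi_*/2),\qquad\varrho<\lambda<2,\qquad\lambda=R^2/(bH)\le1+1/b.
\end{equation}
In each of (a), (b), (c) we have $\vartheta\le\pi/24$, by $\Phi_*<\phi_*/2$ or by $\tan\Phi_*=a/H$.

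\begin{notation}[Lines]
An oriented line through $(x_1,x_2)$ with direction angle $\alpha$ has angular momenta $p=x_1\sin\alpha-x_2\cos\alpha$ about $O_r$ and $q=p+b\cos\alpha$ about $O_R$. If it meets both circles, then $p=\cos\theta$ and $q=R\cos\eta$, and its two chords have half-lengths
\[
d=\sin\theta,\qquad D=R\sin\eta.
\]
The directions before and after a collision are $\alpha^\mp=\phi\mp\theta$ on $\Gamma_r$ and $\alpha^\mp=\Phi\mp\eta$ on $\Gamma_R$. So a collision with $\Gamma_r$ keeps $p$ and adds $2\theta$ to $\alpha$, while one with $\Gamma_R$ keeps $q$ and adds $2\eta$.
\end{notation}

\begin{definition}[Links and blocks]
A \emph{link} is a chord of the table that crosses the open segment $AB$. It is \emph{upward} if it goes from $\Gamma_R$ to $\Gamma_r$, and \emph{downward} otherwise. We write $\alpha=\beta$ or $\alpha=-\beta$ accordingly, with $\beta\in(0,\pi)$, and put $\ell=b\sin\beta$.

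An \emph{$r$-block} is a maximal run of collisions with the interior of $\Gamma_r$, and $m$ denotes its length. An \emph{$R$-block} and its length $n$ are defined likewise. A block is \emph{complete} if it lies between two links.
\end{definition}

A block next to a link is finite, by recurrence of circle rotations. On a link,
\begin{equation}\label{t}
p=t\sin\beta+h\cos\beta,\qquad q=t\sin\beta+H\cos\beta,\qquad|t|<a,
\end{equation}
where $\pm t$ is the abscissa of the crossing with $AB$. The condition $|t|<a$ is equivalent to each of
\begin{equation}\label{link}
|\beta-\theta|<\phi_*<\beta+\theta<2\pi-\phi_*,\qquad\quad|\beta-\eta|<\Phi_*<\beta+\eta<2\pi-\Phi_*.
\end{equation}
We allow $r$-blocks that begin or end at a corner. The chord through the corner then satisfies \eqref{link} with weak inequalities, and we use nothing else about it.

The midpoints of the two chords cut from a link by the circles are at distance $\ell$. These chords overlap and neither contains the other. Together with $D^2=R^2-q^2$, this gives
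\begin{equation}\label{D}
|d-D|<\ell<d+D,\qquad D^2=d^2+\ell^2+2b(h-p\cos\beta).
\end{equation}
If $d>a$, then $|p|<h$ and so $D>d$. Hence every link satisfies
\begin{equation}\label{dD}
d\le\max\{a,D\}.
\end{equation}

\begin{definition}[Symmetries]
Reflection in the line $O_rO_R$ replaces $(\beta,\theta,\eta)$ by $(\pi-\beta,\pi-\theta,\pi-\eta)$. We use it without comment to arrange $\theta\le\pi/2$ in an $r$-block, or $\eta\le\pi/2$ in an $R$-block. Time reversal exchanges upward and downward links. Both symmetries preserve $d,D,\ell,m,n$. A link is \emph{grazing} if it or its mirror image satisfies $3\eta\le\beta+\Phi_*$.
\end{definition}

\begin{lemma}[Blocks]\label{blocks}\strut
\begin{enumerate}
\item If an $r$-block has end angles $\beta,\beta'$ and $\theta\le\pi/2$, then $\beta+\beta'+2m\theta$ is a positive multiple of $2\pi$. If at least one end is a link, then $(m+1)\theta>\pi-\phi_*$. If $m=1$ and $\chi=\pi/2-\theta$, then
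\begin{equation}\label{m1}
\pi/2-\phi_*+3\chi\le\beta\le\pi/2+\phi_*-\chi.
\end{equation}
\item If a complete $R$-block has $n=1$ and position $\Phi$, then its links have angles $\beta_0=\eta-\Phi$ and $\beta_1=\eta+\Phi$, and they are not grazing. Moreover $D>a/2$, and $\bar\ell:=(\ell_0+\ell_1)/2=b\sin\eta\cos\Phi$ satisfies $D/\lambda\le\bar\ell\le D/\varrho$.
\item If a complete $R$-block has $n\ge2$ and $\eta\le\pi/2$, then both links are grazing, $\beta_0+\beta_1=2n\eta$, and $|\beta_0-\beta_1|<2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the direction changes from $\beta$ to $-\beta'$, and $\beta,\beta'\le\phi_*+\theta$ by \eqref{link}. For $m=1$ the multiple is $2\pi$, which gives \eqref{m1}.

The last collision of an $R$-block is at $\beta_1-\eta$. The preceding point of the circular orbit is at $\beta_1-3\eta$, and it lies on $\Gamma_R$ exactly when the link is grazing. The first link is treated by symmetry. If $n=1$, then $\min\beta_i\le\eta$, so $\eta>\vartheta$ by \eqref{link}, and $D>R\sin\vartheta>a/2$. If $n\ge2$, then $\eta<\Phi_*$, the first collision is at $\eta-\beta_0$, and $|\beta_i-\Phi_*|<\eta$ by \eqref{link}.
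\end{proof}

\section{Expansion estimates}\label{sec:exp}

Sections \ref{sec:several}--\ref{sec:c} prove the following statement.

\begin{proposition}[Weights]\label{weights}
To each link of a complete $R$-block one can assign a weight $f>0$ with the following properties. It is invariant under both symmetries. It depends only on the link and on the lengths of that $R$-block and of its two neighboring $r$-blocks, and it is continuous while these lengths are fixed. Writing $g=\ell-f$ and $k=d/f$, we have:
\begin{enumerate}
\item $f\le C$ and $k\le\min\{9,2m\}$, where $m$ is the length of the $r$-block next to the link.
\item The two links of an $R$-block satisfy $g_0+g_1\ge c$ if $n=1$. They satisfy $g_0,g_1\ge c$ and $D/g_0+D/g_1\le4-c$ if $n\ge2$.
\item The two links of an $r$-block satisfy $k+k'\le2m$. If the first link is grazing, then this remains true with $d/(\ell-D/3)$ in place of $k$, whether or not its $R$-block is complete.
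\end{enumerate}
\end{proposition}

We call $k$ the \emph{load} of the link. The last sentence of (3) will align the singularity curves.

\subsection{Invariant cones}
Describe a variation $(\delta p,\delta\alpha)$ of a link by
\[
y=\delta p,\qquad z=\pm\delta p/f-\delta\alpha,\qquad Q=yz,
\]
with the upper sign on upward links. The invariant area form is $d\alpha\wedge dp=dy\wedge dz$. The cone at the link is $\Cc=\{Q\ge0\}$. Time reversal changes the sign of $Q$, so each statement below has a reversed version for $\{Q\le0\}$.

\begin{lemma}\label{matrix}
For any positive weights, an $r$-block acts by $(y,z)\mapsto\big(y,\,z+(2m-k-k')y/d\big)$. An $R$-block from link $0$ to link $1$ acts by $-P$, where $\det P=1$ and
\[
P=\begin{pmatrix}\Psi(g_0,\ell_1)/f_0&\Psi(\ell_0,\ell_1)\\[2pt]\Psi(g_0,g_1)/(f_0f_1)&\Psi(\ell_0,g_1)/f_1\end{pmatrix},\qquad\Psi(u,v)=u+v-\frac{2n}Duv.
\]
\end{lemma}

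\begin{proof}
A collision with $\Gamma_r$ keeps $\delta p$ and subtracts $2\delta p/d$ from $\delta\alpha$. This gives the first formula.

A collision with $\Gamma_R$ keeps $\delta q$ and subtracts $2\delta q/D$ from $\delta\alpha$. On the downward link, $\delta\alpha_0=-z_0-y_0/f_0$ and $\delta q=y_0+\ell_0\delta\alpha_0=-\ell_0z_0-g_0y_0/f_0$. Hence for every real $v$,
\[
\delta q+v\,\delta\alpha_1=(1-2nv/D)\,\delta q+v\,\delta\alpha_0=-\Psi(g_0,v)\,y_0/f_0-\Psi(\ell_0,v)\,z_0.
\]
On the upward link, $y_1=\delta q+\ell_1\delta\alpha_1$ and $z_1=(\delta q+g_1\delta\alpha_1)/f_1$. Area preservation gives $\det P=1$.
\end{proof}

\begin{corollary}\label{cones}
Every block maps $\Cc$ into $\Cc$ and does not decrease $Q$ there. There is $\Lambda>1$ such that for every $R$-block and every $v=(y,z)\in\Cc$,
\[
Q(Pv)\ge\Lambda^2Q(v)+c\,(y^2+z^2).
\]
\end{corollary}

\begin{proof}
For $r$-blocks use Proposition \ref{weights}(3). For $R$-blocks let $u\in[g_0,\ell_0]$ and $w\in[g_1,\ell_1]$. If $n=1$, then $c\le u+w\le2D/\varrho$, so
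\[
\Psi(u,w)\ge(u+w)\Big(1-\frac{u+w}{2D}\Big)\ge c\,(1-1/\varrho).
\]
If $n\ge2$, then $D<1$ and $-\Psi(u,w)=(uw/D)(2n-D/u-D/w)\ge c^3$. So the entries of $P$ have a common sign and are bounded away from $0$. Now use
\[
Q(Pv)=P_{11}P_{21}y^2+P_{12}P_{22}z^2+(1+2P_{12}P_{21})yz.\qedhere
\]
\end{proof}

Identify $x\in\Min$ with the upward link arriving there. Let $\Omega\subset\Min$ be the set where the $R$-block of this link and both neighboring $r$-blocks are complete. It is open and has full measure in $\Min$, and $\Cc$ is a continuous invariant cone field on it.

\subsection{Expansion in the Euclidean metric}

\begin{lemma}\label{norms}
Let $x\in\Omega$, $v\in\Cc(x)$ and $v_i=D\Fc^iv$. If $\Fc^jx\in M_r$, then $\|v_i\|\lesssim\|v_j\|$ for $0\le i\le j$. Moreover, Theorem \ref{A}(2) holds.
\end{lemma}

\begin{proof}
At every collision the norm is comparable to $|\delta\alpha^-|+|\delta\alpha^+|$, and $\delta\alpha$ is monotone along each block. So it suffices to bound $\delta\alpha$ on links and on the last block.

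Let $L$ be the upward link that starts the $r$-block of $\Fc^jx$, and choose the sign of $v$ so that $y,z\ge0$ on $L$. Along this block $\delta\alpha$ starts at $y/f-z\le9y/d$ and decreases by $2y/d$ at each collision. Hence $y/d\lesssim\|v_j\|$, and $|\delta\alpha|\lesssim\|v_j\|$ on this block up to time $j$. It follows that
\begin{equation}\label{Qup}
Q|_L=y\,(y/f-\delta\alpha|_L)\lesssim\|v_j\|^2.
\end{equation}

Consider an earlier $r$-block, with coordinates $(y,z)$ and $(y,z')$ on its links, all nonnegative. On both links $|\delta\alpha|\le z'+9y/d$. If $m\ge10$, then $z'\ge2y/d$ by Lemma \ref{matrix}. If $m\le9$, then $d\ge\sin(\pi/20)$ by Lemma \ref{blocks}(1). In both cases Corollary \ref{cones} gives
\begin{equation}\label{Qdown}
|\delta\alpha|^2\lesssim y^2+z'^2\lesssim Q|_{\text{next upward link}}\le Q|_L.
\end{equation}
This proves the first claim. For $j\ge1$, the same estimates give
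\[
\|v\|^2\lesssim Q(DTv)\le\Lambda^{2-2j}Q(DT^jv)\lesssim\Lambda^{-2j}\|DT^jv\|^2.\qedhere
\]
\end{proof}

\section{Weights for several collisions on $\Gamma_R$}\label{sec:several}

\begin{lemma}[Grazing links]\label{grazing}
A link with $3\eta\le\beta+\Phi_*$ satisfies $\vartheta<\beta<4\vartheta$, $D<a$, $\ell<2a$, and
\[
\ell-D/3\ge(1-\varrho/3)\zeta,\qquad\theta\le\phi_*-\vartheta,\qquad d\le(1+\varrho)\zeta,\qquad9\theta+\beta\le9\phi_*-8\vartheta.
\]
\end{lemma}

\begin{proof}
The range of $\beta$ follows from $|\beta-\Phi_*|<\eta\le(\beta+\Phi_*)/3$. Then $\eta<\min\{\beta,\Phi_*\}$, which gives the bounds on $D$, $\ell$ and $\ell-D/3$.

Next, $\cos\theta=q-b\cos\beta\ge G(\beta):=R\cos\frac{\beta+\Phi_*}3-b\cos\beta$. On $[\vartheta,4\vartheta]$ we have $G'\ge(b-R/3)\sin\vartheta=(1-\varrho/3)\zeta$. Put $\Theta=\phi_*-\vartheta=\delta_*+\vartheta$. By \eqref{triangle}, $G(\vartheta)=(R-b)\cos\vartheta=\cos\Theta$ and $\sin\Theta=(R+b)\sin\vartheta=(1+\varrho)\zeta$. Therefore $\theta\le\Theta$, and
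\[
(1-\varrho/3)\zeta\,(\beta-\vartheta)\le\cos\theta-\cos\Theta\le(1+\varrho)\zeta\,(\Theta-\theta).
\]
Since $\varrho<2$, this gives $\beta-\vartheta\le9(\Theta-\theta)$.
\end{proof}

Select the first column of the following table in which $\varrho\le\varrho_0$. The three middle rows are rounded up.
\[
\begin{array}{l|cccccc}
\varrho_0&1.035&16/15&1.5&1.83&1.945&2\\
\kappa&0.705&0.69&0.53&0.425&0.39&0.36\\\hline
E=1.003\varrho_0\big(\frac1{1-\kappa}+\frac1{2.88-\kappa}\big)&3.997&3.940&3.842&3.940&3.982&3.931\\[2pt]
K_1=(1+\varrho_0)/\kappa&2.887&2.996&4.717&6.659&7.552&8.334\\[2pt]
K_2=3(1+\varrho_0)/(3-\varrho_0)&3.107&3.207&5&7.257&8.375&9\\\hline
m_0&3&4&5&7&8&9
\end{array}
\]
In every column $E<4$, $K_1<K_2$ and $K_1+K_2<2m_0$. On both links of an $R$-block with $n\ge2$ we set
\[
f=\kappa\zeta.
\]
By Lemma \ref{grazing} these links have load at most $K_1$, and every grazing link has $d/(\ell-D/3)\le K_2$.

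\begin{lemma}
Proposition \ref{weights}(2) holds for $n\ge2$.
\end{lemma}

\begin{proof}
Since $\vartheta\le\pi/24$, we have $\vartheta\le1.003\sin\vartheta$ and $\sin4\vartheta\ge3.82\sin\vartheta$. By concavity, $\sin\beta\ge(1+0.94(\beta/\vartheta-1))\sin\vartheta$ on $[\vartheta,4\vartheta]$. Define $s\in(0,1)$ by $0.94(1-s)=1-\kappa$. Then $g_i\ge0.94\zeta(\beta_i/\vartheta-s)\ge(1-\kappa)\zeta$ and $D\le1.003\varrho\zeta\eta/\vartheta$. So $D/g_0+D/g_1\le E$ follows once we show
\begin{equation}\label{S}
\frac\eta{\beta_0-s\vartheta}+\frac\eta{\beta_1-s\vartheta}\le\frac1{1-s}+\frac1{3-s}.
\end{equation}

Say $\beta_0\le\beta_1$, and put $x=\beta_0/\eta\in[n-1,n]$. By \eqref{link}, $\vartheta<\eta(x+1)/2$. So the left side of \eqref{S} is at most
\[
\frac1{x-s(x+1)/2}+\frac1{2n-x-s(x+1)/2}.
\]
For $x\ge2$ this is at most $2/(2-3s/2)<1/(1-s)$. For $x<2$ we have $n=2$. The expression is then convex on $[1,2]$, and at $x=1$ it equals the right side of \eqref{S}.
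\end{proof}

\begin{lemma}[Grazing links lead to long blocks]\label{long}\strut
\begin{enumerate}
\item If an $r$-block has a grazing end, then $m\ge6$ in case \textup{(a)} and $m\ge4$ in case \textup{(b)}.
\item If both ends are grazing, then $m\ge m_0$, except possibly when $m\le2$ in case \textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{blocks} and \ref{grazing},
\[
2\pi\le\beta+\phi_*+(2m+1)\theta<(2m+2)\phi_*-(2m-3)\vartheta.
\]
For $\phi_*\le\pi/4$ this excludes $m=1$, and it then gives $(m+1)\phi_*>\pi$.

(2) The larger of the two angles satisfies $\beta+m\theta\ge\pi$. Write $\beta+m\theta=\frac m9(9\theta+\beta)+(1-\frac m9)\beta$. For $m\le8$, Lemma \ref{grazing} gives
\begin{equation}\label{both}
\pi<m\phi_*-\tfrac43(m-3)\vartheta.
\end{equation}

In case (c), $\varrho<16/15$, so $m_0\le4$. If $m=3$, then \eqref{both} gives $h<1/2$. Thus $\varrho^2<1+\frac1{15}+\frac1{225}<1.035^2$ and $m_0=3$.

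In case (b), $\varrho<3/2$, so $m_0\le5$, and \eqref{both} excludes $m=4$.

In case (a), \eqref{both} excludes $m=6$. Also $\varrho<\phi_*/\delta_*$ by \eqref{triangle}, that is, $\vartheta>\frac12(1-1/\varrho)\phi_*$. If $\varrho>1.83$, then $\vartheta>0.226\phi_*$, and for $m=7$ the right side of \eqref{both} is below $5.8\phi_*<\pi$. If $\varrho>1.945$, then $\vartheta>0.242\phi_*$ and, by \eqref{rho}, $\phi_*<0.471$. For $m=8$ the right side is then below $6.39\phi_*<\pi$.
\end{proof}

\section{Weights for one collision on $\Gamma_R$ in cases (a) and (b)}\label{sec:ab}

Here $\phi_*\le\pi/4$. Consider a link of an $R$-block with $n=1$, and let $m$ be the length of its $r$-block. If $m=1$, put $\omega=\beta+\theta-\pi$. The other end of that $r$-block has $\omega'=-\omega$. So $|\omega|\le\phi_*$, and $\sin\beta=\sin(\theta-\omega)$, $\sin\beta'=\sin(\theta+\omega)$. We set
\[
f=\frac{d^2\cos\omega}{\sin\beta}\quad(m=1),\qquad f=\frac d2\quad(m=2),\qquad f=\frac d3\quad(m\ge3).
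\]

\begin{lemma}\label{single}
If $m=1$, then $\sin\beta\ge h$, $f\le1/h$, $|q|\le ab$, and, with $t$ as in \eqref{t},
\[
g\ge2qt/H+(b-1)h.
\]
\end{lemma}

\begin{proof}
By \eqref{m1}, $\sin\beta\ge h$, hence $f\le1/h$, and $\chi\le\phi_*/2$. Also $q=\sin\chi+b\cos\beta\ge-ab$, and
\[
q\le\chi+b\sin(\phi_*-3\chi)\le\chi+b(a-3h\chi)\le ab.
\]

Put $\sigma=\cos\beta$, $\varepsilon=b-1$ and $u=p+\sigma=\cos\theta-\cos(\theta-\omega)$. Then $u^2\le2(1-\cos\omega)$, so
\[
f\sin\beta\le d^2-d^2u^2/2.
\]
Since $q=u+\varepsilon\sigma$ and $H=(1+h)+\varepsilon$, the Cauchy--Schwarz inequality gives $q^2/H\le u^2/(1+h)+\varepsilon\sigma^2$. Using $t\sin\beta=q-H\sigma$, we obtain
\begin{align*}
(\ell-2qt/H)\sin\beta&=b(1-\sigma^2)+2q\sigma-2q^2/H\\
&\ge\varepsilon\sin^2\beta+1-\sigma^2+2u\sigma-\frac{2u^2}{1+h}
=\varepsilon\sin^2\beta+d^2-u^2\tan^2\frac{\phi_*}2.
\end{align*}
Finally, $d^2/2\ge\frac12\cos^2(\phi_*/2)\ge\tan^2(\phi_*/2)$ for $\phi_*\le\pi/4$. Subtracting the two estimates gives $g-2qt/H\ge\varepsilon\sin\beta$.
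\end{proof}

\begin{proof}[Proof of Proposition \ref{weights} in cases \textup{(a)} and \textup{(b)}]
For (2) with $n=1$, note that $g_0+g_1=2\bar\ell-f_0-f_1$ and $\bar\ell>a/4$. We distinguish four cases by the lengths of the two neighboring $r$-blocks.

\emph{Both lengths are at least $3$.} By \eqref{D}, $f_0+f_1<\frac23(D+\bar\ell)\le\frac23(1+\lambda)\bar\ell$, and $\lambda<2$.

\emph{The smaller length is $2$.} That block has $d>a$ by Lemma \ref{blocks}(1). So \eqref{dD} gives $D>a$ and $d_0,d_1\le D$. Hence $f_0+f_1\le D\le\lambda\bar\ell$.

\emph{Exactly one length is $1$.} By Lemma \ref{single}, $|\cos\eta|\le ab/R=\sin\delta_*$. Thus $\bar\ell\ge b\cos\delta_*\cos\Phi_*\ge bh$, while $f_0+f_1\le1/h+1/2$. The difference $2bh-1/h-1/2$ exceeds $0.07$ in case (a) and $0.9$ in case (b).

\emph{Both lengths are $1$.} From $t_i\sin\beta_i=q-H\cos\beta_i$ and $\beta_i=\eta\mp\Phi$,
\[
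q\,(t_0+t_1)=\frac{2R\cos^2\eta\,\sin\eta\,(R\cos\Phi-H)}{\sin\beta_0\sin\beta_1}\ge0.
\]
So $g_0+g_1\ge2(b-1)h$ by Lemma \ref{single}. This proves (2).

For (1) and (3), consider an $r$-block. If no end is grazing and $m=1$, then $k+k'=(\sin\beta+\sin\beta')/(d\cos\omega)=2$. If no end is grazing and $m\ge2$, then each load is $\min\{m,3\}$. If exactly one end is grazing, Lemma \ref{long}(1) gives $K_2+3\le2m$, because $K_2\le9$ in case (a) and $K_2\le5$ in case (b). If both are grazing, then $K_2+K_1<2m_0\le2m$.
\end{proof}

\section{Weights for one collision on $\Gamma_R$ in case (c)}\label{sec:c}

Here $b\ge15$, so $\lambda\le16/15$, $K_1<3$ and $K_2<3.21$. For $p\ge0$, identity \eqref{D} gives
\begin{equation}\label{K}
D^2\ge1+\ell^2-p^2-2bp\cos\beta.
\end{equation}
On a grazing link $\beta<2\Phi_*<0.134$, so
\begin{equation}\label{Dgr}
D\le R(\beta+\Phi_*)/3\le0.36\,(1+\ell).
\end{equation}
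For an $R$-block with $n=1$, put $\bar f=0.99\,\bar\ell$. Then $\bar f\ge0.928D$.

\begin{lemma}\label{c1}
A link next to an $r$-block with $m=1$ is not grazing, and its $R$-block has $\bar f>0.874$. If both neighbors of an $R$-block have length $1$, then $\bar f>1$.
\end{lemma}

\begin{proof}
By \eqref{m1}, $3\chi\le\beta\le\pi-\chi$. So $p=\sin\chi\le\sin\beta\le\ell/15$ and $p\cos\beta\le\frac13\sin\beta$. Then \eqref{K} gives
\[
D^2\ge1+0.995\ell^2-\tfrac23\ell>0.942^2.
\]
This is incompatible with \eqref{Dgr}, which implies $D^2\le0.26(1+\ell^2)$. It also gives $\bar f>0.874$.

If both neighbors have length $1$, apply the estimate to the link with $\ell\ge\bar\ell>1/2$. We get $(16/15)^2\bar\ell^2\ge D^2\ge1+0.995\bar\ell^2-\frac23\bar\ell$, and hence $\bar\ell>1.1$.
\end{proof}

We set $f=\bar f$ on both links of the $R$-block, with one exception. If $\bar f<1$ and a neighboring $r$-block has $m=1$, we set $f=1$ on the link next to that block and $f=2\bar f-1>0.748$ on the other link. This rule is continuous, and $g_0+g_1=0.02\bar\ell\ge c$. Since $d\le\max\{a,D\}\le2D$, the loads of these links satisfy
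\begin{equation}\label{loads}
k<2.16;\qquad k<2\text{ if }D\ge0.55;\qquad k<1.34\text{ if }D>1;\qquad k<0.77\text{ if }D>1.4.
\end{equation}

\begin{lemma}\label{c2}
Let an $r$-block with $m=2$ have links $L,L'$. If $L$ is grazing, then $D'>1.4$. If $D<0.55$, then $D'>1$.
\end{lemma}

\begin{proof}
Suppose that one of the two hypotheses holds and $D'\le1.4$. Then $\ell<2$ and $\ell'<2.4$, by Lemma \ref{grazing} and \eqref{D}. So $\sin\beta,\sin\beta'<0.16$.

With $\chi=\pi/2-\theta\ge0$ we have $\beta+\beta'=4\chi$ and $\beta,\beta'<\pi-\chi$. If one of $\beta,\beta'$ exceeded $\pi/2$, then $\sin\chi<0.16$, which contradicts $4\chi>\pi/2$. So both angles are below $0.161$, and
\[
2bp+p^2\le2b\chi\,(1+\chi/30)\le0.504\,(\ell+\ell').
\]
By \eqref{K},
\[
D^2\ge1+\ell^2-0.504(\ell+\ell'),\qquad D'^2\ge1+\ell'^2-0.504(\ell+\ell').
\]
Adding these gives $D^2+D'^2>1.49$, so $D<0.55$ implies $D'>1$. If $L$ is grazing, add four times the first inequality to the second and use \eqref{Dgr}:
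\[
D'^2\ge4.4816+(3.4816\,\ell^2-3.5568\,\ell)+(\ell'^2-2.52\,\ell')>1.98.
\]
This contradicts $D'\le1.4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights} in case \textup{(c)}]
Part (2) has been shown. If $m=1$, then $f\ge1$ at both ends. All loads are below $3$, so (1) holds. It remains to check (3) for $m\ge2$.

Let $m=2$. If one end is grazing, then the other has $D'>1.4$ and so is not grazing. The sum is then below $3.21+0.77<4$. If neither end is grazing, Lemma \ref{c2} and \eqref{loads} bound the sum by $2+2$ or by $2.16+1.34$.

Let $m\ge3$. With at most one grazing end, the sum is below $3.21+2.16<6$. With two, it is at most $K_2+K_1<2m$ by Lemma \ref{long}(2).
\end{proof}

\section{Singularity curves}\label{sec:sing}

Let $\Sc_1^+$ and $\Sc_1^-$ be the closures of the sets of interior points of $M$ whose next, respectively previous, collision is at a corner. Each consists of four straight segments. Put $\Rc_1^\pm=\partial M\cup\Sc_1^\pm$ and $\Rc_{j+1}^\pm=\Rc_j^\pm\cup\Fc^{\mp1}\Rc_j^\pm$. The curves in $\Rc_j^-\smallsetminus\partial M$ are images of the families of lines issuing from $A$ or $B$. On an orbit that starts at a corner, we call the variation of its initial direction the \emph{corner vector}.

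\begin{lemma}[Alignment]\label{align}
The corner vector lies in $\Cc$ at every link where the weight is defined.
\end{lemma}

\begin{proof}
The first such link is the first downward link, and by Corollary \ref{cones} it suffices to treat that one. Let $k'$ be its load and $m$ the length of the preceding $r$-block.

If the orbit starts toward $\Gamma_r$, then initially $\delta\alpha=\delta\theta=-\delta p/d$. On the downward link this gives $z=(2m+1-k')y/d$, and Proposition \ref{weights}(1) applies.

Suppose that it starts toward $\Gamma_R$, say from $A$, and has $n$ collisions there. Its first link $L$ satisfies $(2n+1)\eta=\beta+\Phi_*$, so $L$ is grazing. Initially $\delta\alpha=-\delta q/D$, so on $L$ we have $\delta\alpha=-(2n+1)\delta q/D$ and
\begin{equation}\label{ftilde}
\delta p=\tilde f\,\delta\alpha,\qquad\tilde f:=\ell-\frac D{2n+1}\ge\ell-\frac D3>0.
\end{equation}
Lemma \ref{matrix}, with weight $\tilde f$ on $L$, gives $z=(2m-d/\tilde f-k')y/d$ on the downward link. Now use the last sentence of Proposition \ref{weights}(3).
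\end{proof}

The curves handled by \eqref{ftilde} are the arch-shaped ones whose changing slopes were studied in \cite{FH25,FH26b}.

\begin{lemma}[Double singularities]\label{double}
Only countably many orbits go from a corner to a corner.
\end{lemma}

\begin{proof}
Fix the two corners and the sequence of arcs. If there is no link, the collision angle has finitely many possible values. Otherwise, suppose that such an orbit is not isolated among the others. Then its corner vector is proportional to the corner vector of the reversed orbit.

This is impossible if the orbit contains a complete $R$-block. Indeed, on the last upward link the vector would satisfy $Q>0$ by Lemma \ref{align} and Corollary \ref{cones}, and $Q\le0$ by the reversed Lemma \ref{align}.

In the remaining case the orbit has a single $r$-block, and one or both of its ends are grazing links as in \eqref{ftilde}. By the computations in Lemma \ref{align}, proportionality means
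\[
d/\tilde f=2m+1\qquad\text{or}\qquad d/\tilde f+d/\tilde f'=2m.
\]
Along the curve $(2n+1)\eta=\beta+\Phi_*$ we have $p>0$, $dp/d\beta=\tilde f>0$, and $d\tilde f/d\beta\ge b\cos\beta-R/9>0$. So $d/\tilde f$ and $d/\tilde f'$ decrease strictly with $p$, and at most one value of $p$ qualifies. Thus at most one orbit with the given data is not isolated, and the set is countable.
\end{proof}

\begin{lemma}[Regularity]\label{regular}
Each $\Rc_j^\pm$ is a finite union of compact arcs that are analytic and immersed up to their endpoints and meet only at endpoints.
\end{lemma}

\begin{proof}
We use induction on $j$ for $\Rc_j^-$. The set $\Sc_1^+$ cuts its arcs into finitely many pieces. On a piece where $\Fc$ does not change the boundary arc, $\Fc$ is a linear shear. On any other piece, $\Fc$ passes to the line coordinates $(\alpha,p)$ and back to the other circle. Both steps are analytic local diffeomorphisms, also at endpoints, unless the limiting line is tangent to the circle in question. Such a tangency can only occur at a corner.

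It does not occur at departure. Near a tangential departure the preceding $j$ collisions are on the same arc and miss the corners.

Suppose it occurs at arrival, say on $\Gamma_R$ with $(\beta,\eta)\to(\Phi_*,0)$. The piece is then an immersed analytic curve $s\mapsto(\beta(s),q(s))$, $s\ge0$, with $q(0)=R$. If $q'(0)\ne0$, then $\eta$ is an analytic function of $\sqrt s$ with nonzero derivative. Otherwise $\beta'(0)\ne0$. The inequality $\eta>|\beta-\Phi_*|$ then forces $R-q$ to vanish to order exactly two, so $\eta$ is an analytic function of $s$ with nonzero derivative. In both cases the image $(\Phi,\eta)=(\eta-\beta,\eta)$ is analytic and immersed. Arrival on $\Gamma_r$ is treated in the same way.

Finally, two such arcs meet in finitely many points and subarcs, and we subdivide there.
\end{proof}

\section{Local ergodicity and global ergodicity}\label{sec:erg}

The billiard map is a symplectic map with singularities in the sense of \cite{DM13}; see \cite[Part V]{KS86}. A cone field on an open set is \emph{invariant} if $D\Fc^j$ maps cones into cones whenever $j>0$ and both base points lie in the set. Two fields are \emph{jointly invariant} if this holds from each one to the other. A \emph{Bernoulli component} is one of the finitely many sets, cyclically permuted by $\Fc$, that make up an ergodic component and on which the corresponding power of $\Fc$ is Bernoulli.

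\begin{theorem}[{\cite[Theorem 4.1]{DM13}}, in dimension two]\label{LET}
Let $x\in M\smallsetminus\partial M$, and let $\Fc^l$ be a local diffeomorphism at $x$ for some $l\in\mathbb Z$. Let $U$ be a neighborhood of $\Fc^lx$ and $N>0$, with $U\cap\Rc_N^-=\emptyset$. Let $\Cc=\{Q\ge0\}$ be a continuous invariant cone field on $U\cup\Fc^{-N}U$, such that $\inf_{Q(v)>0}Q(D\Fc^Nv)/Q(v)>9$ at each point of $\Fc^{-N}U$. Assume:
\begin{enumerate}[label=\textup{L\arabic*.}]
\item Each $\Rc_j^\pm$ is a finite union of compact $C^2$ arcs that meet only at endpoints.
\item The arcs of each $\Rc_j^-$ are tangent to $\Cc$ in $\Fc^{-N}U$, and those of each $\Rc_j^+$ are tangent to $\{Q\le0\}$ in $U$.
\item For almost every point of $\Sc_1^-$ and every $s>0$ there are a neighborhood $V$ and $j>0$ with $V\cap\Rc_j^+=\emptyset$, and a continuous invariant cone field on $V\cup\Fc^jV$ that is jointly invariant with $\Cc$, such that $\inf Q(D\Fc^jv)^{1/2}/\|v\|>s$ on each cone over $V$. The reversed statement holds for $\Sc_1^+$.
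\item There are $C,\xi>0$ such that, for almost every $w\in U$ and every point $w'$ of the unstable manifold $W^u(w)$, we have $\|D\Fc^{-j}|_{T_{w'}W^u(w)}\|\le C$ whenever $j>0$ and $\Fc^{-j}w'$ is within $\xi$ of $\Sc_1^-$. The reversed statement holds for stable manifolds.
\end{enumerate}
Then a neighborhood of $x$ lies, mod $0$, in one Bernoulli component.
\end{theorem}

\begin{proposition}\label{global}
The map $\Fc$ is Bernoulli.
\end{proposition}

\begin{proof}
\emph{Local ergodicity.} Let $x\in\Min$ not lie on an orbit from a corner to a corner. Then its future or its past is nonsingular and visits $\Omega$ infinitely often. By Corollary \ref{cones} we can choose two such times $l-N<l$, and a small neighborhood $U$ of $\Fc^lx$, as in Theorem \ref{LET}. We arrange that $U\cup\Fc^{-N}U$ has compact closure $K\subset\Omega$.

Condition L1 is Lemma \ref{regular}. Condition L2 follows from Lemma \ref{align} and its reversal, and it extends to endpoints of arcs by continuity.

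For L3, Lemma \ref{double} shows that all but countably many $x'\in\Sc_1^-$ have a nonsingular future. Let $i$ be the first time with $\Fc^ix'\in\Omega$, and let $j>i$ be a later such time. Take a neighborhood $V$ of $x'$ so small that $V\cap\Rc_j^+=\emptyset$, that $\Fc^iV,\Fc^jV\subset\Omega$, and that $V,\dots,\Fc^{i-1}V$ miss $K\cup\Fc^jV$. Use $\Cc$ on $\Fc^jV$, and use its pullback under $D\Fc^i$ on $V$. Invariance and joint invariance follow from the invariance of $\Cc$ on $\Omega$.

If $\nu\ge1$ $R$-blocks occur between times $i$ and $j$, then Corollary \ref{cones} gives $Q(D\Fc^jv)\ge c'\Lambda^{2\nu}\|v\|^2$. Here $c'>0$ depends on $x'$ but not on $j$. Letting $j\to\infty$ gives L3, the case of $\Sc_1^+$ being symmetric.

For L4, the unstable manifolds of almost all points are tangent to $\Cc$ wherever they meet $\Omega$ \cite[Lemma 3.6]{DM13}. Every $w'\in W^u(w)$ lies in $M_r$, and its past visits $\Omega$ infinitely often. Start Lemma \ref{norms} at such a visit before time $-j$. This gives the bound in L4, with no restriction on $\Fc^{-j}w'$. The stable case follows by reversal. So Theorem \ref{LET} applies at $x$.

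\emph{Global ergodicity.} The set $\Min$ is an open parallelogram. It remains connected when the countable set from Lemma \ref{double} is removed. Hence $\Min$ lies, mod $0$, in one Bernoulli component. Almost every orbit meets $\Min$, so $\Fc$ is ergodic. Moreover, the period of the cycle of Bernoulli components divides every return time that is taken on an open subset of $\Min$.

For each large $m$, the values $\beta=\beta'=\phi_*$ and $\theta=(\pi-\phi_*)/m$ define a complete $r$-block of length $m$. As $m\to\infty$ we have $q\to1+bh=R\cos\delta_*$, so $\eta\to\delta_*>\Phi_*$, and the next $R$-block has $n=1$. Thus every large return time occurs on an open set, and the period is $1$.
\end{proof}

\section{Elliptic islands}\label{sec:ell}

We now drop the assumptions (a)--(c). Lemma \ref{matrix} remains valid. We use the following theorem, which needs no twist condition.

\begin{theorem}[\cite{FK09}; see also \cite{Ru02}]\label{KAM}
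Let a smooth area-preserving local diffeomorphism of the plane have an elliptic fixed point with Diophantine rotation number. Then this point is stable. It is accumulated by a set of positive measure of smooth invariant curves on which the map is smoothly conjugate to rotations.
\end{theorem}

The Lyapunov exponents vanish on these curves. So a billiard with such a periodic point is neither hyperbolic nor ergodic.

\begin{proof}[Proof of Theorem \ref{B}]
We prescribe the orbit and then solve for the table. Given integers $m_0,m_1$ and angles $\theta_0,\theta_1$, put
\[
\beta_i=\pi-m_i\theta_i,\qquad\eta=\frac{\beta_0+\beta_1}4,\qquad
b=\frac{\cos\theta_1-\cos\theta_0}{\cos\beta_0-\cos\beta_1},\qquad R=\frac{\cos\theta_0+b\cos\beta_0}{\cos\eta}.
\]
Then $\cos\theta_i+b\cos\beta_i=R\cos\eta$ for $i=0,1$. The angles $\phi_*,\Phi_*$ are determined by $h=(R^2-b^2-1)/(2b)$ and $R\cos\Phi_*=b+h$. Suppose that
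\begin{equation}\label{adm}
0<\eta<\beta_0<\beta_1,\qquad\beta_1-\eta<\Phi_*<\beta_0+\eta.
\end{equation}
By \eqref{link}, the triples $(\beta_i,\theta_i,\eta)$ describe links. The link with angle $\beta_i$ starts an $r$-block with collisions at $\beta_i+\theta_i,\dots,2\pi-\beta_i-\theta_i$. This block has length $m_i$ and ends with the same angle $\beta_i$. It is followed by an $R$-block with two collisions, at $\eta-\beta_i$ and $\beta_{1-i}-\eta$, which leads to the angle $\beta_{1-i}$. So we have a nonsingular orbit of period $m_0+m_1+4$.

Use the weights $f_i=d_i/m_i$. By Lemma \ref{matrix} both $r$-blocks act as the identity, and the matrices of the two $R$-blocks differ by an exchange of diagonal entries. The trace over one period is therefore $2+4\Delta$, where
\[
\Delta=P_{12}P_{21}=\frac{\Psi(\ell_0,\ell_1)\,\Psi(g_0,g_1)}{f_0f_1},\qquad\Psi(u,v)=u+v-\frac{4uv}{R\sin\eta}.
\]
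The orbit is elliptic exactly when $-1<\Delta<0$. In the following three examples the first three rows are exact. The other rows are rounded values of the formulas above.
\[
\begin{array}{l|ccc}
(m_0,m_1)&(6,15)&(5,10)&(3,4)\\
(\theta_0,\theta_1)&(28.383^\circ,\,10.14^\circ)&(34.05^\circ,\,15.14^\circ)&(56.18^\circ,\,37.5^\circ)\\
(\beta_0,\beta_1)&(9.702^\circ,\,27.9^\circ)&(9.75^\circ,\,28.6^\circ)&(11.46^\circ,\,30^\circ)\\\hline
b&1.026085&1.271148&2.076213\\
R&1.916942&2.110819&2.634396\\
\phi_*&37.79^\circ&43.64^\circ&66.90^\circ\\\hline
\beta_1-\eta&18.50^\circ&19.01^\circ&19.64^\circ\\
\Phi_*&18.64^\circ&19.08^\circ&20.44^\circ\\
\beta_0+\eta&19.10^\circ&19.34^\circ&21.83^\circ\\\hline
\Psi(\ell_0,\ell_1)&-0.4076&-0.6666&-2.1633\\
\Psi(g_0,g_1)&0.001439&0.001285&0.007839\\
f_0f_1&0.000930&0.002925&0.042146\\
\Delta&-0.63&-0.29&-0.40
\end{array}
\]
In each column \eqref{adm} holds and the orbit is elliptic. By the implicit function theorem it persists on a neighborhood of $(b,R)$, where its trace is an analytic function of $(b,R)$.

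This function is not constant. Indeed, for fixed $\theta_1$ the formula for $\Delta$ is meromorphic in $\theta_0$. It is nonzero at the listed value and vanishes at $\theta_0=\theta_1$, where $b=\ell_0=\ell_1=0$. So the rotation number is Diophantine for almost every nearby table, and Theorem \ref{KAM} applies.
\end{proof}

\begin{remark}[Sharpness in case (a)]\label{two}
For the orbit through both centers, Lemma \ref{matrix} with $f=d=1$, $\ell=b$ and $D=R$ gives the trace $4(1-b)(1-b/R)-2$. For fixed $\phi_*$ this is a nonconstant analytic function of $b\in(0,1)$ with values in $(-2,2)$. By Theorem \ref{KAM} the billiard is not ergodic for almost every $b<1$.
\end{remark}

\begin{remark}[Open questions]
We do not determine the full set of ergodic parameters. The borderline case $b=r$ of (a) is not covered, because the expansion in Corollary \ref{cones} degenerates there. The optimal angle in (a) lies between $30^\circ$ and $38^\circ$, and the optimal constant in (c) lies between $2$ and $15$; both remain unknown. We also do not address rates of mixing.
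\end{remark}

\end{document}
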